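# Submodularity of Influence in Social Networks: A Proof Without Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the general threshold model, a node of a network becomes active once a function of the currently active set reaches a random threshold. Mossel and Roch showed that if these activation functions are monotone and submodular, then so is the expected weight of the final active set, viewed as a function of the initial set. The weight may be any monotone, submodular function. Their proof couples four processes through three phases.

We give a short proof by induction. Its only probabilistic step is an integration over a single threshold, which shows that the influence is an affine function of each activation function.

## 1 Introduction

**Social Networks.** A product or a habit can spread through a population from a few early adopters. Domingos and Richardson [DR01] asked how those adopters should be chosen. The answer depends on how the effects of different adopters combine, and in particular on whether diminishing returns for each individual imply diminishing returns for the whole network.

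**General Threshold Model.** Kempe, Kleinberg, and Tardos (KKT) [KKT03] made this question precise in a model that extends Granovetter's [Gra78]. Each node has a random threshold and an activation function, which records the pressure put on it by the active nodes. The node becomes permanently active when the pressure reaches the threshold.

**The Influence Maximization Problem.** The influence of an initial set is the expected number of nodes that end up active, and one seeks the most influential set of a given size. A greedy algorithm comes within a constant factor of the optimum if the influence is monotone and submodular. KKT conjectured that the influence inherits these two properties from the activation functions, and Mossel and Roch [MR10] proved it. This note gives a simpler proof of their theorem.

### 1.1 The Model

Let $V$ be a set of $n$ nodes. We write $S+v$ for $S\cup\{v\}$.

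**Definition 1 (Monotonicity and Submodularity).** A function $\varphi:2^V\to\mathbb R$ is *monotone* if $\varphi(X)\le\varphi(Y)$ whenever $X\subseteq Y$. It is *submodular* if, for all $X,Y\subseteq V$,
$$\varphi(X\cup Y)+\varphi(X\cap Y)\le\varphi(X)+\varphi(Y).$$

**Definition 2 (Network).** An *activation function* is a monotone, submodular function from $2^V$ to $[0,1]$. A *network* is a family $f=(f_v)_{v\in V}$ of activation functions.

**Definition 3 (Diffusion).** Let the thresholds $(\theta_v)_{v\in V}$ be independent and uniform in $(0,1]$. Starting from $S_0=S$, put
$$S_t=S_{t-1}\cup\{v: f_v(S_{t-1})\ge\theta_v\}.$$
The set at which this sequence stabilizes is the *final set* $\mathrm{cl}_f(S)$.

**Definition 4 (Influence).** Given a weight $w:2^V\to\mathbb R$, the *influence* of $S$ is
$$\sigma_f(S)=\mathbb E\,[w(\mathrm{cl}_f(S))].$$

In [MR10] it is also assumed that $f_v(\emptyset)=0$. In that case $\mathrm{cl}_f(S)=S_{n-1}$, and $\sigma_f$ is the function called $\sigma_w$ there. We do not need this assumption, so the constants $0$ and $1$ are both activation functions.

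### 1.2 Previous Results

**Special Cases.** KKT settled the linear threshold and independent cascade models [KKT03], and later the decreasing cascade model [KKT05]. Venkatramanan and Kumar [VK10] gave another proof for the linear threshold model, based on self-avoiding paths.

**The Antisense Coupling.** Mossel and Roch [MR10] couple the processes started at $A$, $B$, $A\cap B$ and $A\cup B$. They add the initial sets in three phases and reveal the thresholds gradually. In the last phase, two of the processes use reflected ("antisense") thresholds, and an induction on time compares them. Wu et al. [WDW+18] report a simplified proof of the KKT conjecture. The present author has seen only the abstract of that paper and cannot compare it in detail.

**Higher-Order Differences.** Chen et al. [CLS+22] conjectured that alternating signs of differences up to any given order pass from the activation functions to the expected size of the final set. They proved this for acyclic networks. Chen [Che26] recently proved it in general, and order two is another proof of the KKT conjecture. His argument represents the diffusion by a signed measure on live-edge graphs, then uses a decision tree to split a reachability event into pieces of nonnegative mass.

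### 1.3 Main Result

**Theorem 1 (Mossel–Roch).** *For every network $f$ and every monotone, submodular weight $w$, the influence $\sigma_f$ is monotone and submodular.*

If also $w\ge0$, it follows from [NWF78] that choosing $k$ nodes greedily attains at least a fraction $1-1/e$ of the largest influence of a $k$-set. See [KKT05, MR10] for the version in which $\sigma_f$ is estimated by sampling.

**Our proof.** We keep the thresholds as they are and modify the network, one node at a time. Two observations make this work.

- The influence is affine in each activation function.
- A node with activation function $1$ behaves like a member of the initial set. Removing a constant from an activation function therefore produces a correction term with one more initial node, and induction gives the sign of that term.

Several ingredients have precedents. Lemma 1 is standard. The affine dependence in Lemma 2 is implicit in the product formula of [Che26, Lemma 2], and deleting a node to compute its activation probability appears, for linear thresholds, in [VK10, Lemma 3.1]. The rescaling in Step 1 underlies KKT's equivalence of threshold and cascade models. The comparison of increments in Step 3 is also made in the last phase of [MR10]. What appears to be new is the induction, especially Step 2, which takes the place of the antisense coupling.

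The two lemmas are proved in Sections 2.1 and 2.2, and the induction is in Section 2.3. The proof uses no outside results.

## 2 Proof

Fix a monotone, submodular weight $w$ and a set $T\subseteq V$. Define the *gain* from adding $T$ to $S$ by
$$\gamma_f(S)=\sigma_f(S\cup T)-\sigma_f(S).$$
We will prove the following statement for every $C\subseteq V$:
$$\gamma_f(A)\le\gamma_f(C)\quad\text{for every network $f$ and every }A\supseteq C. \tag{$P_C$}$$
With $T=B$ and $C=A\cap B$, this is the submodular inequality for $\sigma_f$ at the pair $A,B$.

Note that any monotone, submodular $\varphi$ satisfies
$$\varphi(A\cup X)-\varphi(A)\le\varphi(X)-\varphi(A\cap X)\le\varphi(X)-\varphi(C)\qquad\text{if }C\subseteq A\cap X. \tag{1}$$

### 2.1 Closed sets

Given the thresholds, call $X$ *closed* for $f$ if $f_v(X)<\theta_v$ for all $v\notin X$.

**Lemma 1 (Closed Sets).** *The final set $\mathrm{cl}_f(S)$ is the smallest closed set containing $S$.*

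**Proof:** The diffusion stabilizes only at a closed set. If $X$ is closed and $S_{t-1}\subseteq X$, then $f_v(S_{t-1})\le f_v(X)<\theta_v$ for all $v\notin X$, so $S_t\subseteq X$. ∎

In particular $\mathrm{cl}_f(S)$ increases with $S$, so $\sigma_f$ is monotone.

### 2.2 Affine dependence

Once a network and a node $v$ are specified, we write $\sigma[\varphi]$ and $\gamma[\varphi]$ for the influence and the gain after the activation function of $v$ is replaced by $\varphi$.

**Lemma 2 (Affine Dependence).** *For each $S$, the quantity $\sigma[\varphi](S)$ is an affine function of the values $(\varphi(X))_{X\supseteq S}$. Moreover, $\sigma[1](S)=\sigma[\varphi](S+v)$ for every $\varphi$. Both statements also hold with $\gamma$ in place of $\sigma$.*

**Proof:** Let $R$ and $R'$ be the final sets from $S$ and from $S+v$ when $v$ has activation function $0$. Neither depends on $\theta_v$ or on $\varphi$. Let $Z$ be the final set from $S$ when $v$ has activation function $\varphi$. The set $Z$ is also closed for the network with $0$ at $v$, so $R\subseteq Z$ by Lemma 1.

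- If $\varphi(R)<\theta_v$, then $R$ is closed for the network with $\varphi$ at $v$, so $Z=R$.
- If $\varphi(R)\ge\theta_v$, then $\varphi(Z)\ge\theta_v$, so $v\in Z$. The two networks have the same closed sets containing $v$, so $Z=R'$.

Integrating over $\theta_v$ gives
$$\sigma[\varphi](S)=\mathbb E\big[\,w(R)+\varphi(R)\,\big(w(R')-w(R)\big)\big].$$
Since $R\supseteq S$, this proves the first statement. For $\varphi=1$ the right side is $\mathbb E[w(R')]$, and $R'$ is the final set from $S+v$ whatever the activation function of $v$. This proves the second. The statements for $\gamma$ follow by applying these to $S\cup T$ and to $S$, and subtracting. ∎

### 2.3 Induction

**Proof of Theorem 1:** We prove $(P_C)$ by downward induction on $|C|$. There is nothing to prove when $A=C$, which covers the base case $C=V$. So fix $f$ and $A\supsetneq C$, and assume $(P_{C'})$ for all $C'\supsetneq C$.

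*Step 1: We may assume that $f_v(C)=0$ for all $v\notin C$.*

Fix $v\notin C$, let $c=f_v(C)$, and put
$$\varphi(X)=\frac{f_v(X\cup C)-c}{1-c},$$
with $\varphi=0$ if $c=1$. Then $\varphi$ is an activation function with $\varphi(C)=0$, and $f_v=c\cdot1+(1-c)\varphi$ on supersets of $C$. By Lemma 2,
$$\gamma_f(C)-\gamma_f(A)=c\,\big(\gamma_f(C+v)-\gamma_f(A+v)\big)+(1-c)\,\big(\gamma[\varphi](C)-\gamma[\varphi](A)\big).$$
The first term is nonnegative by $(P_{C+v})$. It therefore suffices to treat the network with $\varphi$ in place of $f_v$. We make this replacement for each $v\notin C$ in turn.

*Step 2: The network $g$ defined by $g_v(X)=f_v(X\cup A)-f_v(A)$ satisfies $\gamma_f(A)\le\gamma_g(A)$.*

Each $g_v$ is an activation function, so we can pass from $f$ to $g$ through networks by replacing one function at a time. Consider the replacement at $v$, with the other nodes carrying their current functions. On supersets of $A$, the difference $f_v-g_v$ is the constant $c=f_v(A)\ge0$. By Lemma 2,
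$$\gamma[f_v](A)-\gamma[g_v](A)=c\,\big(\gamma[1](A)-\gamma[0](A)\big)=c\,\big(\gamma[0](A+v)-\gamma[0](A)\big).$$
This is at most $0$ by $(P_A)$, which is available because $A\supsetneq C$. So no replacement decreases the gain at $A$.

*Step 3: We have $\gamma_g(A)\le\gamma_f(C)$.*

The set $C$ is closed for $f$ by Step 1, and $A$ is closed for $g$ because $g_v(A)=0$. Hence $\sigma_f(C)=w(C)$ and $\sigma_g(A)=w(A)$.

Let $X=\mathrm{cl}_f(C\cup T)$. For $v\notin A\cup X$, inequality (1) and Step 1 give
$$g_v(A\cup X)=f_v(A\cup X)-f_v(A)\le f_v(X)-f_v(C)=f_v(X)<\theta_v.$$
Thus $A\cup X$ is closed for $g$, and so it contains $\mathrm{cl}_g(A\cup T)$ by Lemma 1. Using the monotonicity of $w$ and then (1),
$$\gamma_g(A)\le\mathbb E\,[w(A\cup X)-w(A)]\le\mathbb E\,[w(X)-w(C)]=\gamma_f(C).$$

Steps 2 and 3 together give $\gamma_f(A)\le\gamma_f(C)$, which completes the induction. ∎

## 3 Concluding Remarks

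**Role of the hypotheses.** The submodular inequality is applied directly only in Step 3, once to $f_v$ and once to $w$. Steps 1 and 2 need only that the modified functions are again activation functions. The uniformity of the thresholds is used only in the integration in Lemma 2.

**Other threshold distributions.** As observed in [MR10], a threshold with distribution function $F_v$ can be replaced by a uniform one if $f_v$ is replaced by $F_v\circ f_v$. The conclusion of Theorem 1 therefore holds for independent thresholds whenever all these compositions are monotone and submodular. Since we allow $f_v(\emptyset)>0$, the thresholds may have an atom at zero.

**Scope.** The induction proves the full theorem of [MR10], but it does not construct their coupling of the four final sets. It also does not address the higher-order differences treated in [Che26].
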